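\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}

\title{The cord algebra of a thin torus by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poppr defined a Morse model of the cord algebra for a thin torus around a knot and identified it over $\Z$, on the chain level, with the cord algebra of the knot. His proof rests on Fenichel theory and exchange lemmata. We give a short proof that uses neither. If the angular coordinates of a flow tree are read while walking around the tree, they satisfy scalar equations which are all attracting. One application of the contraction principle then matches the trees of the knot with those of the torus, for any number of leaves and with signs.
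\end{abstract}

\section{Introduction}

\subsection{Cord algebras from Morse theory}

The cord algebra of a knot $K\subset\R^3$ was introduced by Ng \cite{Ng}. It computes the degree zero Legendrian contact homology of the unit conormal bundle of $K$, see \cite{CELN}. Later, Petrak \cite{Petrak} gave a Morse model $Cord^M(K)$, built from the energy function $E_0$ on the space of straight chords of $K$. Its generators are binormal chords. Its differential counts trees in which a chord shrinks along a gradient-like flow and may be cut in two where it meets the knot. For Morse models in higher codimension, see \cite{Okamoto}.

Recently, Poppr \cite{Poppr} constructed such a model for the boundary $T_{K,\e}$ of the $\e$-tube around $K$. It uses the energy $E_\e$ on the space $M_{K,\e}$ of outward-pointing chords of $T_{K,\e}$. His main theorem compares the two models over $\Z$. The proof combines Fenichel theory \cite{Fenichel}, the exchange lemmata of Brunovsk\'y and Schecter \cite{Brunovsky,Schecter}, and a system of trapping regions. It is written out for trees with at most three leaves, and the signs are computed for flow lines \cite[Section 6.4]{Poppr}.

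\subsection{Main result}

We reprove this comparison, \cite[Theorem 2 and Section 7.2]{Poppr}. The complexes are recalled in Section \ref{s:cord}, and the meaning of ``generic'' is given in Definition \ref{d:regular} and Lemma \ref{l:generic}.

\begin{thm}\label{t:main}
Let $K$ be a generic knot, $X_0$ a generic gradient-like vector field for $E_0$, and $X_\e$ an associated family of gradient-like vector fields for $E_\e$ (Definition \ref{d:fields}). For all small $\e>0$, the canonical correspondence of binormal chords induces isomorphisms $\Theta_i\colon C_i(K)\to C_i(T_{K,\e})$, $i=0,1$, such that
\[
\Theta_0\circ D_K=D_{T_{K,\e}}\circ\Theta_1 .
\]
In particular, $Cord^M(K;\Z)\cong Cord^M(T_{K,\e};\Z)$.
\end{thm}

As in \cite{Poppr}, this follows from a bijection between the trees themselves (Theorem \ref{t:trees}).

\begin{proof}[Idea of the proof]
A chord of the torus is a chord of the knot together with two angles. The flow contracts the first angle and expands the second, at a rate of order $1/\e$. This saddle behavior is what makes invariant manifolds hard to track through a tree.

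We do not track them. Instead we walk around the tree, reading the first angle when we move with the flow and the second when we move against it. The vertex conditions join these readings into $m+1$ continuous functions on $\R$, where $m$ is the number of leaves. Each of them obeys an \emph{attracting} scalar equation. Such an equation is solved by an explicit integral, with a bound independent of $\e$. This gives existence and local uniqueness of the torus trees. The same ordering of the angles makes their contribution to the Jacobian triangular, which gives the signs.
\renewcommand{\qedsymbol}{}
\end{proof}

The definitions, the fast-slow form of the flow and the list of generic conditions come from \cite{Poppr}, which builds on \cite{CELN,Mescher,Petrak}. The trapping regions of \cite{Poppr} already pass bounds on the angles through the vertices. Our general scheme, a uniformly invertible linearization in an $\e$-dependent norm followed by compactness, is the usual one for adiabatic limits \cite{DS,FW,SX}; for singularly perturbed boundary value problems see also \cite{Lin}. Boundary arcs of ribbon trees are familiar from \cite{FO}. What we add is their use to decouple the fast variables. No result of \cite{Poppr} is used below. Beyond elementary analysis we need only the stable manifold theorem with parameters and, for genericity, the standard transversality theorems.

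\section{Chords and energy functions}

In this section we put the flow on chords of the torus into a normal form and compare the critical points.

\subsection{The two flows}

Let $\gamma\colon N_0=\R/T\Z\to\R^3$ parametrize the smooth knot $K$ by arc length. Fix an orthonormal normal frame $(\mathbf n,\mathbf b)$, for instance the Frenet frame if it exists. Put
\[
v(s,\theta)=\cos\theta\,\mathbf n(s)+\sin\theta\,\mathbf b(s),\qquad v^\perp=\partial_\theta v .
\]
For small $\e>0$, the map $\Gamma_\e=\gamma+\e v$ on $N_\e=N_0\times S^1$ parametrizes $T_{K,\e}$. We also write $\Gamma_0=\gamma$, defined on $N_0$.

For $\e\ge0$, a \textbf{chord} is a point $x=(x_1,x_2)\in N_\e^2$. Its vector and energy are
\[
P_\e=\Gamma_\e(x_2)-\Gamma_\e(x_1),\qquad E_\e=\tfrac12|P_\e|^2 .
\]
Gradients refer to the metric induced from $\R^3\times\R^3$. For $\e>0$ we write $x_i=(s_i,\theta_i)$, $s=(s_1,s_2)$ and $v_i=v(x_i)$. Then $P_\e=P+\e(v_2-v_1)$, where $P=P_0(s)$. A chord of positive length belongs to $M_{K,\e}$ if $\langle P_\e,v_i\rangle\ge0$ for $i=1,2$.

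The critical points of $E_0$ off the diagonal are the \textbf{binormal chords}. We assume that they are nondegenerate. Short chords are almost tangent to $K$, so there are only finitely many binormal ones. Let $l_0>0$ be their minimal length. Those of index $1$ and $0$ are called \textbf{saddles} and \textbf{minima}.

\begin{defn}\label{d:fields}
A vector field $X$ is \textbf{gradient-like} for $E$ if $dE(X)<0$ off $Crit(E)$ and $X=-\nabla E$ near $Crit(E)$. Let $X_0=-\nabla E_0+Y$ be gradient-like for $E_0$. An \textbf{associated family} consists of smooth gradient-like fields
\[
X_\e=-\nabla E_\e+Y+Z_\e
\]
for $E_\e$. Here $Y$ acts on the $s$-coordinates only, and $\|Z_\e\|_{C^1}=O(\e)$ in the coordinates $(s,\theta)$.
\end{defn}

\begin{rem}
The choice $Z_\e=0$, which gives the $K$-approximations of \cite{Poppr}, is always allowed for small $\e$. Indeed, a critical chord of $E_\e$ has $P_\e\parallel v_i$ for $i=1,2$. Either $s_1=s_2$, or $P\parallel v_i$ and $s$ is binormal. So $Y$ vanishes near $Crit(E_\e)$. Moreover $|\nabla E_\e|^2\ge\sum_i\langle P_\e,\dot\gamma(s_i)\rangle^2=|\nabla E_0|^2+O(\e)$. Hence $dE_\e(X_\e)\le dE_0(X_0)+O(\e)<0$ over the compact support of $Y$.
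\end{rem}

\subsection{Normal form and critical points}

A chord $s$ off the diagonal is \textbf{special} if it is tangent to $K$ at one of its ends. For any other chord off the diagonal, write the component of $P$ normal to $K$ at $s_i$ as $\rho_i(s)\,v(s_i,\theta_i^*(s))$ with $\rho_i>0$. We use the coordinates $\phi_i=\theta_i-\theta_i^*(s)$, in which
\begin{equation}\label{e:polar}
\langle P,v_i\rangle=\rho_i\cos\phi_i,\qquad \langle P,v_i^\perp\rangle=-\rho_i\sin\phi_i .
\end{equation}

\begin{lemma}\label{l:normal}
The flow of $X_\e$ has the form
\begin{align}
\dot s&=X_0(s)+\e f,\label{e:slow}\\
\e\dot\phi_1&=-\rho_1\sin\phi_1+\e g_1,\qquad -\e\dot\phi_2=-\rho_2\sin\phi_2+\e g_2 .\label{e:fast}
\end{align}
Equation \eqref{e:slow} holds everywhere, and \eqref{e:fast} holds over any fixed compact set of nonspecial chords off the diagonal. There the functions $f,g_1,g_2$ are smooth and bounded in $C^1$, uniformly in $\e$.
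\end{lemma}

\begin{proof}
With $d=1-\e\langle\ddot\gamma,v\rangle$ and $\tau=\langle\dot{\mathbf n},\mathbf b\rangle$ we have $\partial_s\Gamma_\e=d\,\dot\gamma+\e\tau v^\perp$ and $\partial_\theta\Gamma_\e=\e v^\perp$. Under $-\nabla E_\e$, the $i$-th end moves with velocity equal to the tangential part of $\sigma_iP_\e$, where $\sigma_1=1$ and $\sigma_2=-1$. In the orthonormal basis $(\dot\gamma(s_i),v_i^\perp)$ this reads
\[
d(x_i)\,\dot s_i=\sigma_i\langle P_\e,\dot\gamma(s_i)\rangle,\qquad
\e\big(\dot\theta_i+\tau(s_i)\dot s_i\big)=\sigma_i\langle P_\e,v_i^\perp\rangle .
\]
Add $Y+Z_\e$, and use $P_\e=P+\e(v_2-v_1)$, $\dot\phi_i=\dot\theta_i-d\theta_i^*(\dot s)$ and \eqref{e:polar}.
\end{proof}

For $r\in[0,1]$, let $X_\e^r$ be the field obtained by replacing $f,g_i$ with $rf,rg_i$. Thus $X^1_\e=X_\e$. The parameter $r$ is needed only for the signs. For a binormal chord $p$, let $p_\e$ be the point $s=p$, $\phi=0$, and put $p_0=p$.

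\begin{lemma}\label{l:crit}
For small $\e>0$ the following holds.
\begin{itemize}
\item[(i.)] The critical chords of $E_\e$ of positive length in $M_{K,\e}$ are exactly the $p_\e$. The chords $p_\e$ and $p$ have the same length.
\item[(ii.)] For every $r$, the point $p_\e$ is a hyperbolic zero of $X^r_\e$. In the coordinates $(s,\phi)$, the orthogonal projections
\[
T_{p_\e}W^u(p_\e)\to T_pW^u(p)\oplus\R\partial_{\phi_2},\qquad
T_{p_\e}W^s(p_\e)\to T_pW^s(p)\oplus\R\partial_{\phi_1}
\]
are isomorphisms. In particular, $p_\e$ is nondegenerate and $Ind(p_\e)=Ind(p)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i.): Such a chord is normal to the torus and outward-pointing at both ends. This means $v_1=v_2=P_\e/|P_\e|$. Equivalently, $P_\e=P$ is binormal and $\phi=0$.

Ad (ii.): By (i.), $f$ and $g_i$ vanish at $p_\e$. Put $A=-\mathrm{Hess}\,E_0(p)$ and $R=|P|\,\mathrm{diag}(-1,1)$. The linearized flow on $\zeta=(\xi,\eta)$ is $\dot\xi=A\xi+O(\e)|\zeta|$, $\e\dot\eta=R\eta+O(\e)|\zeta|$. So the quadratic form $Q=\langle A\xi,\xi\rangle+\e\langle R\eta,\eta\rangle$ satisfies
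\[
\dot Q=2|A\xi|^2+2|R\eta|^2+O(\e)|\zeta|^2>0\qquad(\zeta\neq0).
\]
Hence no eigenvalue has real part zero, and $Q$ is positive definite on the unstable space and negative definite on the stable space. The targets of the two projections are the positive and the negative eigenspace of $Q$. So both projections are injective, and they are bijective by dimension.
\end{proof}

\section{Morse flow trees}

We define the trees of the knot and of the torus together. Then we describe the walk around a tree, the signs, and the generic conditions.

\subsection{Trees for knots and tori}

A \textbf{type} consists of a planar rooted binary tree $\cT$ with $m\ge1$ leaves, a saddle $p$, and minima $q^1,\dots,q^m$. If $m=1$, we divide the only edge by a bivalent vertex. Let $I_e$ be $(-\infty,0]$ for the root edge, $[0,\infty)$ for a leaf edge, and $[0,1]$ for an interior edge. For each saddle fix $c_p<E_0(p)$ such that $[c_p,E_0(p))$ contains no critical value of $E_0$.

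\begin{defn}\label{d:tree}
Let $\e\ge0$. An \textbf{$\e$-tree} of a given type consists of paths $x_e\colon I_e\to N_\e^2$, a number $L_e>0$ for each interior edge, and a number $\ell\in(0,1)$ for each trivalent vertex. We put $L_e=1$ on the other edges and require:
\begin{itemize}
\item[(i.)] $\dot x_e=L_eX_\e(x_e)$. The root edge comes from $p_\e$, and the $j$-th leaf edge tends to $q^j_\e$.
\item[(ii.)] At a trivalent vertex, the incoming chord $x$ and the outgoing chords $x^L,x^U$ satisfy
\[
\ev_\e:=\big(x_1^L-x_1,\ \ x_1^U-x_2^L,\ \ x_2-x_2^U,\ \ \Gamma_\e(x_2^L)-(1-\ell)\Gamma_\e(x_1)-\ell\,\Gamma_\e(x_2)\big)=0 .
\]
\item[(iii.)] At a bivalent vertex, the incoming chord $x$ and the outgoing chord $x'$ satisfy
\[
\ev_\e:=\big(x_1'-x_1,\ \ x_2-x_2',\ \ E_0(s)-c_p\big)=0 .
\]
\end{itemize}
\end{defn}

Condition (ii.) says that $x$ is cut into $x^L$ and $x^U$ at an interior point. Condition (iii.) only removes the time shift of a flow line. Indeed, by \eqref{e:slow} and Lemma \ref{l:crit}, for small $\e$ a flow line from $p_\e$ to $q^1_\e$ crosses the level $E_0(s)=c_p$ exactly once. We do not require the trees to lie in $M_{K,\e}$; this will come for free.

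Describe an exterior edge by its finite end, and an interior edge by $x_e(0)$ and $L_e$. Then the $\e$-trees are the zeros of the map $\Ev_\e$ which collects the $\ev_\e$ of all vertices. Its domain is
\begin{equation}\label{e:domain}
\prod_{\text{trivalent vertices}}(0,1)\ \times\ W^u(p_\e)\ \times\prod_{\text{interior edges}}(N_\e^2\times\R_+)\ \times\ \prod_{j=1}^mW^s(q^j_\e).
\end{equation}
For $\e=0$, domain and target both have dimension $6(m-1)$, or $3$ if $m=1$. A tree is \textbf{transverse} if $d\Ev_\e$ is invertible at it.

\subsection{Walking around a tree}

Give each edge $e$ two \textbf{sides}. The side $(e,1)$ runs with the flow and follows the first end of the chord. The side $(e,2)$ runs against the flow and follows the second end. At a trivalent vertex with edges $e,e^L,e^U$, we join the sides at three \textbf{corners}:
\[
(e,1)\to(e^L,1),\qquad (e^L,2)\to(e^U,1),\qquad (e^U,2)\to(e,2).
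\]
At a bivalent vertex the corners are $(e,1)\to(e',1)$ and $(e',2)\to(e,2)$. In this way the sides form $m+1$ \textbf{arcs}, each a copy of $\R$; see Figure \ref{f:walk}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[very thick] (0,1.8)--(0,0)--(-1.5,-1.3) (0,0)--(1.5,-1.3);
\node[above] at (0,1.8) {$p$};
\node[below left] at (-1.5,-1.3) {$q^1$};
\node[below right] at (1.5,-1.3) {$q^2$};
\draw[->,rounded corners] (-.25,1.7)--(-.25,.12)--(-1.6,-1.05);
\draw[->,rounded corners] (-1.25,-1.42)--(0,-.33)--(1.25,-1.42);
\draw[->,rounded corners] (1.6,-1.05)--(.25,.12)--(.25,1.7);
\node at (-.6,1) {$x_1$}; \node at (.6,1) {$x_2$};
\node at (-1.3,-.3) {$x_1^L$}; \node at (1.3,-.3) {$x_2^U$};
\node at (-.45,-1.25) {$x_2^L$}; \node at (.45,-1.25) {$x_1^U$};
\end{tikzpicture}
\caption{The three arcs of a tree with two leaves.}\label{f:walk}
\end{figure}

On a side $(e,i)$ we write $\theta,\theta^*,\phi,\rho,g$ for the quantities with index $i$. A prime denotes the derivative in the direction of the side. At a corner, $[\,\cdot\,]$ denotes the value after the corner minus the value before it.

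The angular components of $\ev_\e$ are exactly the jumps $[\theta]$. So the two equations \eqref{e:fast} and all angular vertex conditions become one scalar problem on each arc:
\begin{equation}\label{e:arc}
\e\phi'+L_e\rho\sin\phi=\e L_eg\quad\text{on each side},\qquad [\phi]+[\theta^*]=0\quad\text{at each corner}.
\end{equation}
On a $0$-tree without special chords, the two chords at a corner have the same direction and share the end that is being followed. Therefore
\begin{equation}\label{e:nojump}
[\theta^*]=0\quad\text{at every corner of such a $0$-tree.}
\end{equation}

The linear version of \eqref{e:arc} is solved explicitly. Below, $C^k_0$ denotes the $C^k$ functions which, with their derivatives up to order $k$, tend to zero at every infinite end of their interval.

\begin{lemma}\label{l:scalar}
On an arc, let $a$ be continuous on each side, with $0<c\le a\le C$. Let $h$ be of class $C^0_0$ on each side, and let a number $j_\nu$ be given at each corner $t_\nu$. Then there is exactly one $\eta$, of class $C^1_0$ on each side, such that $\e\eta'+a\eta=h$ and $[\eta]=j_\nu$ at $t_\nu$. It satisfies
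\[
\|\eta\|_\infty\le c^{-1}\|h\|_\infty+\sum_\nu|j_\nu|,\qquad \e\|\eta'\|_\infty\le\|h\|_\infty+C\|\eta\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $k(t,\sigma)=\exp\big(-\e^{-1}\int_\sigma^ta\big)$, so that $k(t,\sigma)\le e^{-c(t-\sigma)/\e}$ for $\sigma\le t$. The function
\[
\eta(t)=\frac1\e\int_{-\infty}^tk(t,\sigma)h(\sigma)\,d\sigma+\sum_{t_\nu<t}k(t,t_\nu)j_\nu
\]
has all the stated properties. A nonzero solution of the homogeneous problem is unbounded at $-\infty$.
\end{proof}

\subsection{Signs}

For the knot, orient each $W^u(p)$ and $W^s(q)$. For each $\cT$, fix any order of the factors in the domain and the target of $\Ev_0$.

For the torus, Lemma \ref{l:crit} orients $W^u(p_\e)$ like $W^u(p)\times\R_{\theta_2}$, and $W^s(q_\e)$ like $W^s(q)\times\R_{\theta_1}$. Compared with the knot, the domain \eqref{e:domain} thus gains one angle for each side that begins at a corner. The target gains one angle for each corner. In particular, their dimensions are again equal. We orient both by listing the factors of the knot first and the angles last. The corners are taken in the order of the walk, and each side in the position of the corner where it begins.

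In both cases, the \textbf{sign} of a transverse tree is the sign of $\det d\Ev_\e$ at it.

\begin{rem}
Another order of the factors multiplies the signs by a factor depending only on $\cT$. In \cite{Poppr} the convention is spelled out for $m=1$, and it gives corresponding flow lines opposite signs. Reversing the orientation of every $W^u(p_\e)$ passes from that convention to ours.
\end{rem}

\subsection{Generic conditions}

The \textbf{trisecants} of $K$ form the set
\[
\cZ=\big\{z=(s_1,s_3,s_2,\ell)\in N_0^3\times(0,1)\ \big|\ s_1\ne s_2,\ \gamma(s_3)=(1-\ell)\gamma(s_1)+\ell\gamma(s_2)\big\}.
\]
A trisecant has the chord $\pi(z)=(s_1,s_2)$ and the two \textbf{pieces} $(s_1,s_3)$ and $(s_3,s_2)$. Start at a point of $W^u(p)\setminus\{p\}$ for some saddle $p$. Then, finitely many times, flow forward with $X_0$ or pass from a chord $\pi(z)$ to a piece of $z$. The chords of length at least $l_0$ obtained in this way are called \textbf{reachable}.

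\begin{defn}\label{d:regular}
The pair $(K,X_0)$ is \textbf{regular} if:
\begin{itemize}
\item[(R1)] Binormal chords are nondegenerate. The equation of $\cZ$ has surjective differential along $\cZ$, so $\cZ$ is a curve. Neither the chord nor a piece of a trisecant is binormal.
\item[(R2)] No reachable chord is special, has two interior points on $K$, or lies on the stable manifold of a saddle.
\item[(R3)] If $\pi(z)$ is reachable, then $X_0$ and $d\pi(T_z\cZ)$ span the tangent plane at $\pi(z)$.
\end{itemize}
\end{defn}

These conditions concern only the knot. They are the ones imposed in \cite[Section 5.1]{Poppr} to define its cord algebra, and they hold generically by Lemma \ref{l:generic}. \emph{From now on, $(K,X_0)$ is regular.}

Lengths decrease along the edges of an $\e$-tree and add up at its trivalent vertices. The leaves have length at least $l_0$. Hence, for every $\e$-tree,
\begin{equation}\label{e:length}
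\text{all its chords have length at least }l_0,\qquad m\le \mathrm{diam}(K)/l_0 .
\end{equation}
In particular, the chords of a $0$-tree are reachable. Together with the root and the leaves, they form a compact set of nonspecial chords off the diagonal.

\begin{lemma}\label{l:transverse}
Every $0$-tree is transverse.
\end{lemma}

\begin{proof}
Take a vector in the kernel of $d\Ev_0$, and let $m\ge2$. Since $W^u(p)$ is a curve, the incoming chord at the first vertex varies by a multiple of $X_0$. The linearized vertex equations say that the variations of $x,x^L,x^U,\ell$ come from one vector in $T_z\cZ$. By (R3), this vector and the multiple both vanish. So the next edges have fixed initial chords. If one of them is interior, its final chord varies by $X_0$ times the variation of $L_e$, and the argument repeats. Thus the kernel is zero. For $m=1$, use $dE_0(X_0)\ne0$ in place of (R3).
\end{proof}

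\section{The adiabatic limit}

We first show that every torus tree is close to a knot tree. Then we show that exactly one torus tree lies near each knot tree.

\subsection{Compactness}

\begin{lemma}\label{l:compact}
Let $x^n$ be $\e_n$-trees, where $\e_n\ge0$ and $\e_n\to0$. After passing to a subsequence, they have a common type and there is a $0$-tree $u$ of this type such that:
\begin{itemize}
\item[(i.)] The numbers $L_e$ and $\ell$ of $x^n$ converge to those of $u$, and $s^n_e\to u_e$ uniformly on each $I_e$.
\item[(ii.)] If all $\e_n>0$, then $\phi^n\to0$ uniformly.
\end{itemize}
In particular, there are only finitely many $0$-trees.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By \eqref{e:length}, we may fix the type and assume that the $s$-coordinates and the numbers $\ell$ at all vertices converge. At a trivalent vertex the limit is a trisecant, again by \eqref{e:length}. So, by (R1) and the choice of $c_p$, no limiting vertex chord is critical.

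Ad (i.): We undo the rescaling by $L_e$. By \eqref{e:slow} and Gronwall's inequality, if $s^n$ converges at one time, then it converges to a trajectory of $X_0$ on bounded time intervals.

Take a small closed disc $U$ around $p$ which contains no other critical point and no limiting vertex chord. Let $t_n$ be the first time at which the root edge meets $\partial U$. The limit of $s^n(t_n)$ has its backward trajectory in $U$, so it lies in $W^u(p)\setminus\{p\}$. If $t_n'-t_n\to-\infty$, then any limit of $s^n(t_n')$ has its whole trajectory in $U$, so it equals $p$. Hence $s^n(t_n+\cdot)$ converges uniformly on $(-\infty,0]$.

We now proceed from the root to the leaves. Consider the rest of the root edge, or a later edge. By induction, its initial chords converge to a reachable chord. Suppose that its duration is infinite or tends to infinity. By \eqref{e:length} and (R2), the limiting trajectory converges to a minimum $q$. The field $X_0$ points strictly into every small round disc around $q$. So, by \eqref{e:slow}, for large $n$ the path $s^n$ enters such a disc by a fixed time and never leaves it. Therefore the convergence is uniform, and the far end of the edge tends to $q$. As limiting vertex chords are not critical, the edge is a leaf edge and $q$ is its leaf.

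Every other edge thus has bounded duration. It converges to a flow segment ending at a reachable chord, and the induction continues. An interior edge cannot collapse in the limit, since the chord before it would then have two interior points on $K$, contrary to (R2). The limits form the required $0$-tree $u$.

Ad (ii.): By (i.), for large $n$ the trees lie over a fixed compact set of nonspecial chords off the diagonal. There \eqref{e:arc} holds and $\rho$ is bounded below. Walk along an arc. At its beginning $\phi^n$ tends to $0$. On each side, $|\phi^n|$ decreases wherever $C\e_n\le|\phi^n|\le\pi/2$, for a fixed constant $C$. At the corners $\phi^n$ jumps by $-[\theta^*]$, which tends to $0$ by (i.) and \eqref{e:nojump}. Hence $\sup|\phi^n|\le C\e_n+\sum|[\theta^*]|\to0$.

Finally, the $0$-trees are isolated by Lemma \ref{l:transverse}, so (i.) with $\e_n=0$ shows that their number is finite.
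\end{proof}

\subsection{The correspondence of trees}

\begin{thm}\label{t:trees}
For all small $\e>0$ there is a bijection $\Psi^\e$ from the $0$-trees to the $\e$-trees which preserves types and signs. Every $\e$-tree is transverse and lies in $M_{K,\e}$.
\end{thm}

\begin{proof}
Fix one of the finitely many $0$-trees $u$. Constants below depend neither on $\e$ nor on $r\in[0,1]$.

\medskip\noindent\emph{The equation.}
The unknown is $w=(y,\phi)$. Here $y$ consists of the paths $s_e$ and the numbers $L_e,\ell$, and both $s_e-u_e$ and $\phi_e$ lie in $C^1_0(I_e,\R^2)$. Put $w_0=(u,0)$ and
\[
\|w-w_0\|=\|y-u\|+\|\phi\|_\infty+\e\|\phi'\|_\infty ,
\]
where $\|y-u\|$ is the $C^1$ norm on paths and the Euclidean norm on numbers. We work in the closed ball $B_\delta$ of small radius $\delta$ around $w_0$. Define
\begin{align*}
S(y)&=\big(\dot s_e-L_eX_0(s_e)\ \text{ on each edge};\ \ \ev_0\ \text{ at each vertex}\big),\\
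F(y,\phi)&=\big(\e\phi'+L_e\rho\sin\phi\ \text{ on each side};\ \ [\phi]+[\theta^*]\ \text{ at each corner}\big),\\
\cF^r(w)&=\big(S(y),F(y,\phi)\big)+r\e\,G(w).
\end{align*}
The term $G$ has the entries $-L_ef$ on edges and $-L_eg$ on sides. In the last component of each trivalent vertex it has the entry $v(x_2^L)-(1-\ell)v(x_1)-\ell v(x_2)$. Its other entries are zero. Since $f$ and $g$ vanish at the root and the leaves, $\cF^r$ is a $C^1$ map into a product of spaces $C^0_0$, with the supremum norm, and a Euclidean space.

By \eqref{e:slow} and \eqref{e:arc}, the zeros of $\cF^1$ are exactly the $\e$-trees in $B_\delta$. For general $r$, the zeros are the trees defined with $X^r_\e$ and $\gamma+r\e v$ in place of $X_\e$ and $\Gamma_\e$. Let $\Ev^r_\e$ be their evaluation map. By \eqref{e:nojump}, we have $\cF^0(w_0)=0$.

The derivatives $\dot s_e$ and $\e\phi'$ enter $\cF^r$ linearly with constant coefficients. The other terms of $S$ and $F$ are fixed smooth functions of the values of the unknowns. Also $G$ and $dG$ are bounded, by Lemma \ref{l:normal}. So, with $\cD=d\cF^0(w_0)$,
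\begin{equation}\label{e:est}
\|\cF^r(w_0)\|\le C\e,\qquad \|d\cF^r(w)-\cD\|\le C(\delta+\e)\quad\text{on }B_\delta .
\end{equation}

\medskip\noindent\emph{The inverse of $\cD$.}
Since $\phi=0$ at $w_0$, we have
\[
\cD=\begin{pmatrix}dS(u)&0\\ H&\Lambda\end{pmatrix},\qquad \Lambda\eta=\big(\e\eta'+L_e\rho\,\eta;\ [\eta]\big).
\]
Here $H$ is the linearization of the jumps $[\theta^*]$, which does not depend on $\e$. Lemma \ref{l:scalar}, applied to each arc, shows that $\Lambda$ is invertible and $\|\Lambda^{-1}\|\le C$.

For $dS(u)$ we use a standard fact (see \cite{AM}). If $x\colon[0,\infty)\to\R^k$ is a trajectory of $X$ tending to a hyperbolic zero $q$, then $\xi\mapsto\dot\xi-dX(x)\xi$ maps $C^1_0$ onto $C^0_0$, and $\xi\mapsto\xi(0)$ identifies its kernel with $T_{x(0)}W^s(q)$. The second assertion is part of the stable manifold theorem. For the first, the Green's function of $dX(q)$ gives a right inverse for constant coefficients. A Neumann series then gives one on $[t_0,\infty)$ for large $t_0$, and solutions extend to $[0,t_0]$.

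It follows that the edge components of $dS(u)$ form a surjective operator whose kernel is the tangent space to \eqref{e:domain}. On this kernel the vertex components equal $d\Ev_0$, which is invertible by Lemma \ref{l:transverse}. So $dS(u)$ is invertible. It does not depend on $\e$, and therefore
\begin{equation}\label{e:inv}
\|\cD^{-1}\|\le C .
\end{equation}

\medskip\noindent\emph{Definition and injectivity of $\Psi^\e$.}
By \eqref{e:est} and \eqref{e:inv}, we can fix $\delta$ so that for all small $\e$ the map
\[
w\longmapsto w-\cD^{-1}\cF^r(w)
\]
has derivative of norm at most $\frac12$ on $B_\delta$. It moves the center by $O(\e)$, so it is a contraction of $B_\delta$. Hence $\cF^r$ has exactly one zero $w^r$ in $B_\delta$. This zero is continuous in $r$, satisfies $\|w^r-w_0\|=O(\e)$, and equals $w_0$ for $r=0$. Moreover, $d\cF^r(w^r)$ is invertible.

We put $\Psi^\e(u)=w^1$. As it is $O(\e)$-close to $(u,0)$, the map $\Psi^\e$ is injective for small $\e$. By \eqref{e:polar}, $\langle P_\e,v_i\rangle=\rho_i\cos\phi_i+O(\e)>0$ along $w^1$, so this tree lies in $M_{K,\e}$.

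\medskip\noindent\emph{Surjectivity of $\Psi^\e$.}
Suppose that $\e_n\to0$ and that $x^n$ is an $\e_n$-tree outside the image of $\Psi^{\e_n}$. By Lemma \ref{l:compact}, a subsequence converges uniformly to $(u,0)$ for some $0$-tree $u$. By \eqref{e:slow} and \eqref{e:fast}, also $\dot s^n_e\to\dot u_e$ and $\e_n\dot\phi^n\to0$ uniformly. So for large $n$ the tree $x^n$ lies in the ball $B_\delta$ of $u$. Then $x^n=\Psi^{\e_n}(u)$ by uniqueness, a contradiction.

\medskip\noindent\emph{Transversality and signs.}
A vector in the kernel of $d\Ev^r_\e$ at $w^r$ extends by the linearized flow to a vector in the kernel of $d\cF^r(w^r)$. So $d\Ev^r_\e$ is invertible at $w^r$ for all $r$. For $r=1$ this is transversality. The stable and unstable manifolds depend continuously on $r$ in the $C^1$ sense, and so do their orientations from Lemma \ref{l:crit}. Hence the sign of $\det d\Ev^r_\e$ at $w^r$ is constant, and we may compute it at $r=0$.

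There the linearized flow along $(u,0)$ is the product of the linearized flow of $X_0$ and the equations $\e\eta'=-L_e\rho\,\eta$ on the sides. The tangent spaces of the stable and unstable manifolds split accordingly and carry the product orientations. The passage from $\theta$ to $\phi$ also preserves orientation. Thus
\[
d\Ev^0_\e=\begin{pmatrix}d\Ev_0&0\\ *&J\end{pmatrix},
\]
where $J$ sends the angles of the sides to the jumps $[\eta]$. The angle of a side enters the jump at its initial corner with a positive coefficient. Apart from that, it enters only the jump at its final corner, if there is one, and this corner comes next in the walk. So $J$ is triangular with positive diagonal, and $\sgn\Psi^\e(u)=\sgn u$.
\end{proof}

\section{Cord algebras}\label{s:cord}

Let $C_1(K)$ be the free abelian group on the saddles of $E_0$, and $C_0(K)$ the free unital noncommutative ring on its minima. Define $C_1(T_{K,\e})$ and $C_0(T_{K,\e})$ in the same way from the critical chords of $E_\e$ of positive length in $M_{K,\e}$, of index $2$ and $1$ respectively. The differentials are
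\[
D_K(p)=\sum_u\sgn(u)\,q^1\cdots q^m,\qquad D_{T_{K,\e}}(p_\e)=\sum_x\sgn(x)\,q^1_\e\cdots q^m_\e .
\]
The first sum runs over the $0$-trees with root $p$, and the second over the $\e$-trees in $M_{K,\e}$ with root $p_\e$. Each tree contributes the word of its leaves. In both cases, $Cord^M(\,\cdot\,;\Z)$ is the quotient of $C_0$ by the two-sided ideal generated by the image of the differential.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $(K,X_0)$ be regular; this is generic by Lemma \ref{l:generic}. By Lemma \ref{l:crit}, the assignments $p\mapsto p_\e$ and $q\mapsto q_\e$ define a group isomorphism $\Theta_1$ and a ring isomorphism $\Theta_0$. By Theorem \ref{t:trees}, the two sums above are finite and agree term by term. Hence $\Theta_0\circ D_K=D_{T_{K,\e}}\circ\Theta_1$, and $\Theta_0$ descends to an isomorphism of the quotients.
\end{proof}

\appendix
\section{Regular pairs are generic}

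This appendix does not involve the torus. Similar statements appear in \cite[Lemma 7.10]{CELN}, \cite{Petrak} and \cite[Section 5.1]{Poppr}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{l:generic}
There is a $C^\infty$-residual set of knots with the following property. Let $V$ be a sufficiently small closed neighborhood of $Crit(E_0)$. Among the gradient-like fields equal to $-\nabla E_0$ on $V$, those for which $(K,X_0)$ is regular form a $C^\infty$-residual set.
\end{lemma}

\begin{proof}
\emph{The knot.}
We use the multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG}. For a residual set of curves, the map sending $k$ distinct parameters to the $1$-jets at them is transverse to a prescribed submanifold.

For two points, being binormal and being tangent at a given end are conditions of codimension $2$. Collinearity has codimension $2$ for three points and $4$ for four points. For three points, collinearity together with tangency at one of them, or with perpendicularity at two of them, has codimension $4$. So a generic knot satisfies (R1), and no trisecant is tangent to it at one of its three points. It also has only countably many special chords and countably many chords with two interior points on $K$.

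The special chords, together with the chords and pieces of trisecants, form a closed set off the diagonal, because colliding points produce a tangency. Choose disjoint closed discs around the binormal chords which avoid this set and $\{|P|\le l_0/2\}$. Let $V$ lie in the union of these discs and $\{|P|\le l_0/2\}$.

\medskip\noindent\emph{The vector field.}
On each of the four separatrices of each saddle, mark a point so close to the saddle that the trajectory between them lies in $V$. This can be done independently of $X_0$. Let $\Sigma$ be the countable set of special chords, chords with two interior points on $K$, and marked points on stable separatrices. Write $\varphi^t$ for the flow of $X_0$.

If (R2) or (R3) fails, there is a chain of flow segments in $\{|P|>l_0/2\}$,
\begin{equation}\label{e:chain}
\varphi^{t_j}(a_j)=b_j,\qquad j=0,\dots,k,
\end{equation}
of the following kind. The chord $a_0$ is a marked point on an unstable separatrix. For $j<k$ we have $b_j=\pi(z_j)$, and $a_{j+1}$ is a piece of $z_j$. Finally, either $b_k\in\Sigma$, or $b_k=\pi(z_k)$ violates (R3).

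Take $k$ minimal. Then all $t_j>0$. For $j=0$ this follows from the choice of the discs. For $j\geq1$, the piece $a_j$ is neither marked nor special. It has no interior point on $K$, since otherwise $b_{j-1}\in\Sigma$ would give a shorter chain. So $a_j\ne b_j$.

Now regard \eqref{e:chain} as $2k+2$ equations for $t_j>0$ and $z_j\in\cZ$, with $b_k$ either a fixed point of $\Sigma$ or $\pi(z_k)$. There are countably many such systems. In any solution, the segments are embedded and disjoint, because $E_0$ decreases along the chain. Each segment leaves $V$, since its ends do not lie in a common disc. Changing $X_0$ near an interior point of one segment, outside $V$, moves the end of that segment in any direction and leaves the others unchanged. So the equations are submersive when $X_0$ is included among the unknowns.

We apply Sard's theorem to finite-dimensional families of these changes, over a countable cover of the unknowns by compact sets. This shows that for a residual set of $X_0$ all the systems are cut out transversely. If $b_k\in\Sigma$, there are only $2k+1$ unknowns, so there is no solution. If $b_k=\pi(z_k)$, the Jacobian is square and invertible. Its columns for $t_k$ and $z_k$ are $X_0(b_k)$ and $-d\pi(\partial_{z_k})$ in the last two rows, and zero elsewhere. So these two vectors are independent, and (R3) holds at $z_k$. Hence $(K,X_0)$ is regular.
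\end{proof}

\end{document}
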